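\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The second term for linear set pair systems]{The second term in the size of linear set pair systems and critical hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{set pair system, linear hypergraph, $\tau$-critical hypergraph, projective plane, tangent lines}
\subjclass[2020]{05D05, 05C65, 05B25, 05D15}

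\begin{document}

\begin{abstract}
A system of set pairs $(A_i,B_i)$ is $1$-cross intersecting if $A_i$ misses $B_i$ and meets every other $B_j$ exactly once. F\"uredi, Gy\'arf\'as, and Kir\'aly proved that if the sets have at most $n$ elements and the $A_i$ form a linear hypergraph, then the maximum number of pairs is asymptotic to $n^2$. We determine the second term. The number of pairs is at most $n^2-(3-o(1))n^{4/3}$ for all $n$, and the constant $3$ is attained along a set of integers of density one. The construction can be adapted to the question of Roudneff and of Aharoni and Ziv on the number of edges of a $\tau$-critical linear hypergraph. For every $\varepsilon>0$ and almost all $\tau$, it gives such hypergraphs with at least $\tau^2-\tau^{5/4+\varepsilon}$ edges, which sharpens a theorem of F\"uredi.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{set pair system} of size $N$ consists of finite sets $A_1,\ldots,A_N$ and $B_1,\ldots,B_N$ satisfying
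\begin{align}\label{eqn_sps}
 A_i\cap B_j=\emptyset \quad\text{if and only if}\quad i=j.
\end{align}
It is \emph{$1$-cross intersecting} if $|A_i\cap B_j|=1$ for all $i\ne j$, and we call it \emph{linear} if $|A_i\cap A_j|\le1$ for all $i\neq j$. Set pair systems go back to Bollob\'as \cite{B1965}, who proved that $N\le\binom{2n}{n}$ if all sets have at most $n$ elements. The $1$-cross intersecting ones occur in the theory of perfect graphs, in biclique partitions, and in finite geometry; see \cite{FGK2023}.

Critical hypergraphs are a classical source of such systems. The \emph{transversal number} of a hypergraph is the least number of vertices needed to meet all edges. A hypergraph is \emph{$\tau$-critical} if this number equals $\tau$ and drops whenever an edge is deleted. If $A_i$ runs through the edges and $B_i$ is a set of $\tau-1$ vertices meeting all edges except $A_i$, then \eqref{eqn_sps} holds. A $\tau$-critical graph has at most $\binom{\tau+1}{2}$ edges \cite{EHM1964}. Roudneff and, separately, Aharoni and Ziv raised the corresponding question for linear hypergraphs, in which two edges share at most one vertex; see \cite{F2001}.

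This leads to two extremal functions. Let $m(n)$ be the maximum size of a linear $1$-cross intersecting system with $|A_i|,|B_i|\le n$, and let $f(\tau)$ be the maximum number of edges of a $\tau$-critical linear hypergraph. F\"uredi \cite{F2001} proved that $f(\tau)\sim\tau^2$, and F\"uredi, Gy\'arf\'as, and Kir\'aly \cite{FGK2023} proved that $m(n)\sim n^2$. These results leave the order of $n^2-m(n)$ and of $\tau^2-f(\tau)$ open. To our knowledge, the existing upper bounds save at most a linear term, whereas the existing constructions lose a term with exponent at least $3/2$, even for the most favorable values of $n$ and $\tau$.

For $m(n)$ we find that neither exponent is the right one, and we also obtain the constant.

\begin{theorem}\label{thm_exact}
As $n\to\infty$, we have $m(n)\le n^2-(3-o(1))n^{4/3}$. Moreover, there is a set of integers of density one along which
\[
 m(n)=n^2-(3+o(1))\,n^{4/3}.
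\]
\end{theorem}

The upper bound does not use the restriction $|A_i|\le n$. The lower bound needs a prime in a prescribed interval of length $o(n^{1/3})$, and this is the only reason for excluding a set of density zero.

The systems that come from critical hypergraphs need not be $1$-cross intersecting. They turn out to be able to exceed the bound of Theorem \ref{thm_exact}.

\begin{theorem}\label{thm_critical}
For every $\varepsilon>0$, we have $f(\tau)\ge\tau^2-\tau^{5/4+\varepsilon}$ for almost all $\tau$.
\end{theorem}

We do not prove a matching upper bound for $f(\tau)$; an obstacle is described in Remark \ref{rem_configurations}.

The paper is organized as follows. Section \ref{sec_preliminaries} translates both problems into the language of points and blocks, and Section \ref{sec_known} states the results that we take from the literature. The upper bound is proved in Section \ref{sec_upper}. In Section \ref{sec_plane} we divide most of a projective plane of prime order into small collinear parts. This yields the lower bound of Theorem \ref{thm_exact} in Section \ref{sec_lower}, and Theorem \ref{thm_critical} in Section \ref{sec_critical}. Section \ref{sec_conclusions} discusses what remains open.

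\subsection*{Notation}
Families of blocks or lines are written in calligraphic letters. A statement holds for \emph{almost all} positive integers if the exceptions have natural density zero. The field with $q$ elements is $\F_q$. The point set of the projective plane over $\F_q$ is $\Pi$, and $v=|\Pi|=q^2+q+1$. The main parameter, $n$ or $q$, is always assumed to be sufficiently large.

\section{Preliminaries}\label{sec_preliminaries}

\subsection{Separated, exact, and critical spaces}
By a \emph{space} we mean a finite set $X$ of points together with a family of nonempty subsets, called \emph{blocks}, any two of which share at most one point. The \emph{degree} of a point is the number of blocks containing it.

\begin{definition}
A space is \emph{$n$-separated} if for every $x\in X$ there is a family $\CC_x$ of at most $n$ blocks with union $X\setminus\{x\}$. It is \emph{$n$-exact} if every $\CC_x$ can be chosen to be a partition of $X\setminus\{x\}$. It is \emph{$\tau$-critical} if it is $(\tau-1)$-separated and the least number of blocks covering $X$ is $\tau$.
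\end{definition}

Given a linear set pair system with $|B_i|\le n$, let $X=\{1,\ldots,N\}$, and take as blocks the nonempty sets of the form $\{i \mid e\in A_i\}$. The blocks given by the elements $e\in B_j$ form a family $\CC_j$ as above, and it is a partition if the system is $1$-cross intersecting. Conversely, an $n$-separated space gives a linear set pair system in which $A_x$ is the family of blocks through $x$ and $B_x=\CC_x$. Hence $m(n)$ is the maximum number of points of an $n$-exact space with all degrees at most $n$. In the same way, $f(\tau)$ is the maximum number of points of a $\tau$-critical space. Both functions are nondecreasing; for $f$, add a new point that forms a block by itself.

\begin{example}\label{ex_complete}
Let $X$ be the set of the $\binom{a+1}{2}$ edges of a complete graph on $a+1$ vertices. Take as blocks the \emph{stars}, that is, the sets of edges at a vertex. The stars at $a-i$ vertices leave exactly $\binom{i+1}{2}$ points uncovered, so this space is $a$-critical.
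\end{example}

The next observation can be found in \cite{FGK2023}.

\begin{lemma}\label{lem_block}
In an $n$-separated space, every block has at most $n+1$ points, and $|X|\le n^2+n+1$.
\end{lemma}
\begin{proof}
Let $x$ be a point of a block $L$. The blocks of $\CC_x$ differ from $L$ and cover $L\setminus\{x\}$, so $|L|\le n+1$. It follows that $|X|-1\le n(n+1)$.
\end{proof}

\subsection{Projective planes}
For a set $E\subset\Pi$ and a line $\ell$, put
\[
 \Delta_E(\ell)=|\ell\cap E|-\frac{|E|}{q+1}.
\]
We will use the standard variance estimate for these numbers.

\begin{lemma}\label{lem_variance}
For every $E\subset\Pi$, we have $\sum_\ell\Delta_E(\ell)^2\le q|E|$.
\end{lemma}
\begin{proof}
Counting points and pairs of points gives $\sum_\ell|\ell\cap E|=(q+1)|E|$ and $\sum_\ell|\ell\cap E|^2=|E|^2+q|E|$. The sum in the statement therefore equals $q|E|-|E|^2+v|E|^2/(q+1)^2$, and $v\le(q+1)^2$.
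\end{proof}

A line is a \emph{tangent} to a set $S\subset\Pi$ at $P$ if it meets $S$ exactly in $P$.

\section{The leading term and the choice of primes}\label{sec_known}
The leading term of $m(n)$ is an ingredient of our construction.

\begin{theorem}[F\"uredi, Gy\'arf\'as, and Kir\'aly \cite{FGK2023}]\label{thm_fgk}
We have $m(n)\ge n^2-o(n^2)$.
\end{theorem}

Intersecting all blocks with a subset of the points preserves $n$-exactness and does not increase the degrees. This gives the following form of the theorem.

\begin{corollary}\label{cor_small}
There are integers $a(y)=(1+o(1))\sqrt y$ such that every set of at most $y$ points carries an $a(y)$-exact space with all degrees at most $a(y)$.
\end{corollary}

The constructions of \cite{F2001,FGK2023} are based on affine geometries. In \cite{FGK2023}, a copy of a smaller system is attached to each of the $q+1$ directions of an affine plane. We borrow this idea of combining a plane with smaller systems. The improvement comes from using many more than $q$ of them.

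To pass from the orders of planes to almost all integers, we need primes in short intervals.

\begin{theorem}[Harman \cite{H1982}]\label{thm_harman}
Let $\theta>1/10$. For almost all integers $x$, the interval $[x,x+x^\theta]$ contains a prime.
\end{theorem}

\begin{corollary}\label{cor_primes}
Let $c>0$ and $1/5<\gamma<1$. For almost all $n$, there is a prime $q$ with
\(
 n-cn^\gamma-2n^{1/5}\le q\le n-cn^\gamma.
\)
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm_harman} with $\theta=1/5$ and $x=\lfloor n-cn^\gamma-n^{1/5}\rfloor$. We have $x\le n$, and the map $n\mapsto x$ is eventually at most two-to-one. Hence the exceptional values of $n$ have density zero.
\end{proof}

\section{An upper bound for exact spaces}\label{sec_upper}
Throughout this section, $X$ is an $n$-exact space with $N$ points, and the partitions $\CC_x$ are fixed. Write
\[
 k=n+1,\qquad \sigma=k^{1/3},\qquad N=k^2-sk.
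\]
By Lemma \ref{lem_block}, blocks have at most $k$ points and $s>0$. We have to show that $s\ge(3-o(1))\sigma$, so we assume from now on that $s\le3\sigma$. All estimates below are uniform in $X$.

\subsection{Comparing two partitions}
We first show that the partitions fall into clusters, and that each cluster serves only a few points.

\begin{lemma}\label{lem_long}
Let $0<\delta<1$. Every $\CC_x$ contains at least $n-s/\delta$ blocks with at least $(1-\delta)k$ points.
\end{lemma}
\begin{proof}
If there are $p$ such blocks, then $N-1\le pk+(n-p)(1-\delta)k$. Hence $(n-p)\delta k\le nk-N+1\le sk$.
\end{proof}

\begin{lemma}\label{lem_dichotomy}
If $x\ne y$, then $\CC_x$ and $\CC_y$ have either at most $7\sigma$ or at least $k-7\sigma$ blocks in common.
\end{lemma}
\begin{proof}
Let $h=|\CC_x\cap\CC_y|$. A point other than $x$ and $y$ either lies on a common block, or is the intersection of a block of $\CC_x\setminus\CC_y$ with a block of $\CC_y\setminus\CC_x$. Thus
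\[
 N\le 2+hk+(n-h)^2\le k^2-h(k-h)+1.
\]
It follows that $h(k-h)\le3\sigma k+1$. One of the two factors is at least $k/2$, so the other is at most $7\sigma$.
\end{proof}

Write $x\sim y$ if $x=y$ or $|\CC_x\cap\CC_y|\ge k-7\sigma$. This is an equivalence relation by Lemma \ref{lem_dichotomy}, because $k-14\sigma>7\sigma$. Let $X_1,X_2,\ldots$ be its classes, and define
\[
 \KK_i=\bigcap_{x\in X_i}\CC_x,\qquad a_i=k-|\KK_i|,\qquad Z_i=X\setminus\bigcup_{L\in\KK_i}L.
\]
The blocks of $\KK_i$ are pairwise disjoint, and $|\KK_i\cap\KK_j|\le7\sigma$ for $i\ne j$.

\begin{proposition}\label{prop_cores}
The following hold for every $i$.
\begin{enumerate}
\item[(i)] If $x\in X_i$, then every block of $\CC_x$ with at least $k/2$ points belongs to $\KK_i$.
\item[(ii)] We have $1\le a_i\le7\sigma$.
\item[(iii)] We have $X_i\subset Z_i$ and $|Z_i|\le a_i^2$.
\end{enumerate}
In particular, $\sum_i a_i^2\ge N$.
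\end{proposition}
\begin{proof}
Let $y\sim x$ and $L\in\CC_x\setminus\CC_y$. The block $L$ is disjoint from the other blocks of $\CC_x$, so $L\setminus\{y\}$ is covered by $\CC_y\setminus\CC_x$. This family has at most $7\sigma$ members, whence $|L|\le7\sigma+1<k/2$. This proves (i). Lemma \ref{lem_long} with $\delta=1/2$ now gives $a_i\le2s+1\le7\sigma$, and $a_i\ge1$ because $|\KK_i|\le n$.

No block of $\CC_x$ contains $x$, so $X_i\subset Z_i$. Fix $x\in X_i$. The set $Z_i\setminus\{x\}$ is covered by the at most $a_i-1$ blocks $L\in\CC_x\setminus\KK_i$. For each such $L$ there is a $y\in X_i$ with $L\notin\CC_y$. Then $(L\cap Z_i)\setminus\{y\}$ is covered by the at most $a_i-1$ blocks of $\CC_y\setminus\KK_i$, so that $|L\cap Z_i|\le a_i$. Hence $|Z_i|\le1+(a_i-1)a_i\le a_i^2$.
\end{proof}

Two different families $\KK_i$ and $\KK_j$ form an almost complete grid.

\begin{lemma}\label{lem_grid}
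For $i\ne j$, the number of pairs of disjoint blocks in $(\KK_i\setminus\KK_j)\times(\KK_j\setminus\KK_i)$ is at most $k(s-a_i-a_j)+\oo(\sigma^2)$.
\end{lemma}
\begin{proof}
Let $h=|\KK_i\cap\KK_j|$. At least $N-hk-a_i^2-a_j^2$ points lie outside $Z_i\cup Z_j$ and on no common block. Each of them gives an intersecting pair, and different points give different pairs. So the number of disjoint pairs is at most
\[
 (k-a_i-h)(k-a_j-h)-N+hk+a_i^2+a_j^2=k(s-a_i-a_j-h)+\oo(\sigma^2).\qedhere
\]
\end{proof}

\subsection{A weighted count of disjoint blocks}
If the $a_i$ are small, then there are many classes, and each class supplies about $k^2$ pairs of disjoint blocks. We compare this supply with Lemma \ref{lem_grid}. To obtain the sharp constant, we weight the classes in proportion to $a_i$. Put
\[
 \mu_i=\frac{a_i}{\sum_j a_j},\qquad \alpha=\sum_i\mu_ia_i,\qquad \rho=\sum_i\mu_i^2.
\]
Then $\alpha\le7\sigma$ and $\rho=\alpha^2/\sum_i a_i^2\le\alpha^2/N$. Consequently,
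\begin{align}\label{eqn_rho}
 \rho k^2\le\alpha^2+o(\sigma^2)=\oo(\sigma^2).
\end{align}
For blocks $L$ and $L'$, define
\[
 w(L)=\sum_{i:\,L\in\KK_i}\mu_i \quad\text{and}\quad w(L,L')=\sum_{i:\,L,L'\in\KK_i}\mu_i.
\]

\begin{proposition}\label{prop_weighted}
Let $\FF$ be any family of blocks, and let $H=\sum_{L\in\FF}w(L)^2$. Then $H=\oo(\sigma)$ and
\begin{align}\label{eqn_weighted}
 \Bigl(\sum_{L\in\FF}w(L)^{3/2}\Bigr)^4\le\bigl(\rho k^2+7\sigma H\bigr)\bigl(k(s-2\alpha)+2kH+\oo(\sigma^2)\bigr).
\end{align}
\end{proposition}
\begin{proof}
Let $h_{ij}=|\KK_i\cap\KK_j\cap\FF|$, so that $h_{ii}\le k$ and $h_{ij}\le7\sigma$ for $i\ne j$. Changing the order of summation gives $H=\sum_{i,j}\mu_i\mu_jh_{ij}\le\rho k+7\sigma=\oo(\sigma)$, as well as
\begin{align}\label{eqn_first}
 \sum_{L,L'\in\FF}w(L,L')^2=\sum_{i,j}\mu_i\mu_jh_{ij}^2\le\rho k^2+7\sigma H.
\end{align}

Let $\PP\subset\FF\times\FF$ consist of the pairs of blocks that are equal or disjoint. For $i\ne j$, at most $2kh_{ij}$ pairs in $\PP\cap(\KK_i\times\KK_j)$ involve a block of $\KK_i\cap\KK_j$, and the others are counted in Lemma \ref{lem_grid}. For $i=j$ there are at most $k^2$ pairs. Moreover,
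\[
 \sum_{i\ne j}\mu_i\mu_j(s-a_i-a_j)=s-2\alpha+\oo(\rho\sigma).
\]
Together with \eqref{eqn_rho}, these estimates yield
\begin{align}\label{eqn_second}
\begin{split}
 \sum_{(L,L')\in\PP}w(L)w(L')&=\sum_{i,j}\mu_i\mu_j\,|\PP\cap(\KK_i\times\KK_j)|\\
 &\le k(s-2\alpha)+2kH+\oo(\sigma^2).
\end{split}
\end{align}

On the other hand, $\sum_i\mu_i=1$, so convexity gives
\begin{align*}
 \sum_{L,L'\in\FF}w(L,L')\sqrt{w(L)w(L')}
 &=\sum_i\mu_i\Bigl(\sum_{L\in\KK_i\cap\FF}\sqrt{w(L)}\Bigr)^2\\
 &\ge\Bigl(\sum_{L\in\FF}w(L)^{3/2}\Bigr)^2.
\end{align*}
Only pairs in $\PP$ contribute to the left-hand side, because the blocks of each $\KK_i$ are pairwise disjoint. The Cauchy--Schwarz inequality, with \eqref{eqn_first} and \eqref{eqn_second}, now gives \eqref{eqn_weighted}.
\end{proof}

We apply the proposition twice. The first application shows that blocks of large weight are negligible.

\begin{proof}[Proof of Theorem \ref{thm_exact}, part I]
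Let $\FF$ be the family of all blocks. The right-hand side of \eqref{eqn_weighted} is $\oo(\sigma^2\cdot k\sigma)=\oo(k^2)$, so $\sum_Lw(L)^{3/2}=\oo(k^{1/2})$. The blocks with $w(L)>\sigma^{1/2}/k$ therefore have total weight $\oo(k\sigma^{-1/4})=o(k)$.

Call a block \emph{long} if it has at least $(1-1/\sigma)k$ points. A pair of points lies in at most one block and $N\le k^2$, so there are at most $(1+o(1))k^2$ long blocks. By Lemma \ref{lem_long} and Proposition \ref{prop_cores}(i), each $\KK_i$ contains at least $n-3\sigma^2$ of them. Their total weight is thus at least $(1-o(1))k$.

Now let $\FF$ be the family of long blocks with $w(L)\le\sigma^{1/2}/k$. Its total weight is still at least $(1-o(1))k$, and H\"older's inequality gives
\[
 \sum_{L\in\FF}w(L)^{3/2}\ge|\FF|^{-1/2}\Bigl(\sum_{L\in\FF}w(L)\Bigr)^{3/2}\ge(1-o(1))k^{1/2}.
\]
Since $\sum_Lw(L)=\sum_i\mu_i|\KK_i|\le k$, we also have $H\le\sigma^{1/2}$. Substituting in \eqref{eqn_weighted} and using \eqref{eqn_rho}, we find
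\[
 (1-o(1))k^2\le\bigl(\alpha^2+o(\sigma^2)\bigr)\bigl(k(s-2\alpha)+o(k\sigma)\bigr)=k\alpha^2(s-2\alpha)+o(k^2).
\]
The inequality $\alpha^2(s-2\alpha)\le s^3/27$ holds for all $\alpha\ge0$. Hence $s\ge(3-o(1))\sigma$, which means that $N\le n^2-(3-o(1))n^{4/3}$.
\end{proof}

Equality in the last step requires $\alpha=s/3$. This suggests looking for a space with about $n^{4/3}$ classes of about $n^{2/3}$ points each.

\section{Dividing a plane into collinear parts}\label{sec_plane}
From now on, $q$ is a large prime. The lines through a point $P$ cover $\Pi$. We will remove a small part from one of these lines, so that the pencil misses this part. To keep the other pencils intact, the chosen line should be a tangent to the set of all centers $P$.

\subsection{Sets with a tangent at every point}
Such sets are known as strong representative systems or induced point--line matchings, and they have at most $q^{3/2}+1$ points \cite{ISW1991}. Large examples over prime fields were given by Hunter, Pohoata, Verstra\"ete, and Zhang \cite{HPVZ2026}. Pohoata \cite{P2026} reached the size $q^{3/2-\varepsilon}$ for a positive proportion of the primes, using the positive definite trace form of a totally real number field. We need a Cartesian product of this size for every large prime. It is obtained by a related positivity argument, based on Behrend's spheres \cite{B1946}.

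\begin{lemma}\label{lem_tangents}
Let $\varepsilon>0$. For every sufficiently large prime $q$, there is a set $S\subset\Pi$ with $|S|\ge q^{3/2-\varepsilon}$ such that
\begin{enumerate}
\item[(i)] $S$ has a tangent $\ell_P$ at every $P\in S$;
\item[(ii)] every point outside $S$ lies on a line that misses $S$; and
\item[(iii)] every line contains at most $q/4$ points of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a large integer $d$. Let $M$ be the largest integer such that $\beta=16dM^2$ satisfies $4\beta^{d+1}\le q$. Some sphere centered at the origin contains at least $M^{d-2}/d$ vectors $z=(z_0,\ldots,z_{d-1})$ of $\{0,\ldots,M-1\}^d$. Let $I$ consist of the numbers $x(z)=\sum_iz_i\beta^i$ for these vectors, and let $J$ consist of the integers in $[0,q/(2\beta))$. We regard $I$ and $J$ as subsets of $\F_q$ and put
\[
 S=I\times J\subset\F_q^2\subset\Pi.
\]
Up to a positive factor depending on $d$, the size of $S$ is at least $q^{1+(d-4)/(2d+2)}$, which suffices if $d$ is large. A point outside $S$ lies on a vertical or horizontal line missing $S$, or on the line at infinity. This proves (ii). A line contains at most $\max\{|I|,|J|\}$ points of $S$, which proves (iii).

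For (i), fix $z$ on the sphere. Let $\theta=\sum_iz_i\beta^{-i-1}$, and let $\xi$ be an integer nearest to $q\theta$. Modulo $1$, we have $\theta\beta^i\equiv z_i/\beta+\eta_i$ with $0\le\eta_i\le M/\beta^2$. Hence, for any other $z'$ on the sphere,
\[
 \frac{\xi\,(x(z)-x(z'))}{q}\equiv\frac{\langle z,z-z'\rangle}{\beta}+\eta \pmod 1,
 \qquad |\eta|\le\frac{dM^2}{\beta^2}+\frac{\beta^d}{2q}\le\frac{3}{16\beta}.
\]
As $\|z\|=\|z'\|$, the integer $\langle z,z-z'\rangle$ equals $\frac12\|z-z'\|^2$, so it lies between $1$ and $\beta/32$. The right-hand side of the congruence therefore lies in $[1/(2\beta),1/2]$. Thus $\xi(x(z)-x(z'))$ is not congruent modulo $q$ to a difference of two elements of $J$. It follows that, for every $y\in J$, the line of slope $\xi$ through $(x(z),y)$ is a tangent to $S$.
\end{proof}

\subsection{Parts on the tangents}
Most of the plane can be distributed over the tangents greedily.

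\begin{lemma}\label{lem_greedy}
Let $S$ be a set of $t$ points with a tangent $\ell_P$ at every $P\in S$. Let $y$ be a positive integer, and let $R\subset\Pi$ with $|R|\le ty/2$. Then there are a subset $S'\subset S$ with $|S'|\le|R|/y$ and pairwise disjoint sets
\[
 Y_P\subset(R\cap\ell_P)\setminus\{P\},\qquad |Y_P|=y,\qquad P\in S',
\]
that cover all but $\oo(qy+q^3/t)$ points of $R$.
\end{lemma}
\begin{proof}
Take a maximal family of such sets, and let $R'$ be the uncovered part of $R$. We have $|S'|\le|R|/y\le t/2$. By maximality, each of the at least $t/2$ unused tangents contains at most $y$ points of $R'$. If $|R'|>2y(q+1)$, then Lemma \ref{lem_variance} gives
\[
 \frac t2\Bigl(\frac{|R'|}{2(q+1)}\Bigr)^2\le q|R'|,
\]
so that $|R'|\le8q(q+1)^2/t$.
\end{proof}

\subsection{Parts on a pencil}
The points left over by Lemma \ref{lem_greedy} are too many to be discarded. We distribute them over the lines through one further point.

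\begin{lemma}\label{lem_pencil}
Let $T\subset U\subset\Pi$ with $|T|=t\ge1$, and let $u$ be an integer with $|U|\le u\le v/4$. Call a line \emph{good} if it contains at most $2u/(q+1)$ points of $U$ and at least $t/(2(q+1))$ points of $T$, and \emph{bad} otherwise. Then there is a point $Q_0\notin U$ such that
\begin{enumerate}
\item[(i)] there are $\oo(q^2/t)$ bad lines through $Q_0$;
\item[(ii)] these lines contain $\oo(qu/t)$ points of $U$ in total; and
\item[(iii)] every line through $Q_0$ contains at most $3\sqrt u$ points of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Enlarging $U$ only strengthens the conclusions, so assume that $|U|=u$. By Lemma \ref{lem_variance}, the average of $\sum_{\ell\ni Q}\Delta_E(\ell)^2$ over all $Q\in\Pi$ is at most $|E|$. This sum thus exceeds $4|E|$ for at most $v/4$ points $Q$. Hence there is a $Q_0\notin U$ with
\[
 \sum_{\ell\ni Q_0}\Delta_U(\ell)^2\le4u \quad\text{and}\quad \sum_{\ell\ni Q_0}\Delta_T(\ell)^2\le4t.
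\]
The first inequality implies (iii), because $u/(q+1)\le\sqrt u$. It also shows that at most $4(q+1)^2/u$ lines through $Q_0$ have more than $2u/(q+1)$ points of $U$. Each of them satisfies $|\ell\cap U|\le2(q+1)\Delta_U(\ell)^2/u$, so together they contain at most $8(q+1)$ points of $U$. By the second inequality, there are at most $16(q+1)^2/t$ other bad lines through $Q_0$, and each contains at most $2u/(q+1)$ points of $U$. Since $u\ge t$, this proves (i) and (ii).
\end{proof}

\subsection{Assembling the parts}\label{sec_assembly}
Both constructions start from a set $S$ as in Lemma \ref{lem_tangents}, a point $Q_0\notin S$, and pairwise disjoint, possibly empty, \emph{parts} of two kinds. For every $P\in S$ there is a part $Y_P\subset\ell_P\setminus\{P\}$, said to be \emph{attached} to $\ell_P$. For every line $L$ through $Q_0$ there is a part $V_L\subset L$, attached to $L$. We let $X$ be the union of all parts. For any line $\ell$, we let $\ell^*$ be the set obtained from $\ell\cap X$ by removing the parts attached to $\ell$.

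Suppose that a space is placed on every part, and that some of the sets $\ell^*$ are partitioned into blocks. Then all these blocks together form a space on $X$. Indeed, blocks that arise from different lines share at most one point, while $\ell^*$ and the parts attached to $\ell$ are pairwise disjoint.

For $P\in S$, write $L_P$ for the line joining $P$ to $Q_0$. The only parts attached to lines through $P$ are $Y_P$ and $V_{L_P}$, because $P$ lies on no tangent $\ell_{P'}$ with $P'\ne P$. Therefore
\begin{align}\label{eqn_pencil}
 \bigcup_{\ell\ni P}\ell^*=X\setminus W_P,\quad\text{where } W_P=(Y_P\cup V_{L_P})\setminus\{P\}.
\end{align}
If $P\notin X$, then this union is disjoint.

\section{A sharp construction of exact spaces}\label{sec_lower}
To obtain partitions from \eqref{eqn_pencil}, we delete the centers of the pencils that we use. Using $t$ pencils then costs $t$ points, while the parts have about $q^2/t$ points and require about $q/\sqrt t$ additional blocks. The total loss is about $t+2q^2/\sqrt t$, which is least for $t=q^{4/3}$.

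\begin{proposition}\label{prop_exact}
Let $\eta>0$. If $q$ is a sufficiently large prime and $n\ge q+(1+\eta)q^{1/3}$, then $m(n)\ge q^2-(1+\eta)q^{4/3}$.
\end{proposition}
\begin{proof}
Take $S$ from Lemma \ref{lem_tangents} with $|S|\ge q^{29/20}$. Apply Lemma \ref{lem_greedy} with $R=\Pi$ and $y=\lceil q^{2/3}\rceil$. This uses a set $S'$ of at most $(1+o(1))q^{4/3}$ centers and leaves $\oo(q^{5/3})$ points uncovered. Apply the lemma again to these points, with the centers $S\setminus S'$ and with $y=\lceil q^{3/5}\rceil$. This uses a set $S''$ of $\oo(q^{16/15})$ further centers and leaves an uncovered set $U\supset S$ with $|U|=\oo(q^{8/5})$. Put $Y_P=\emptyset$ for the unused centers.

Next, apply Lemma \ref{lem_pencil} with $T=S$ and $u=|U|$. The bad lines through $Q_0$ contain $\oo(q^{23/20})$ points of $U$. On each good line $L$ through $Q_0$, choose a point $P_L\in S$. Let $C$ consist of these at most $q+1$ points together with $S'\cup S''$. Put $V_L=(U\cap L)\setminus C$ if $L$ is good, and $V_L=\emptyset$ otherwise. Then $|V_L|=\oo(q^{3/5})$. The union $X$ of all parts is disjoint from $C$, and
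\[
 |X|\ge v-|C|-\oo(q^{23/20})\ge q^2-(1+o(1))q^{4/3}.
\]

By Corollary \ref{cor_small}, we can place an $a$-exact space on every $Y_P$ and a $b$-exact space on every $V_L$, with degrees at most $a$ and $b$ respectively, where
\[
 a=(1+o(1))q^{1/3}\quad\text{and}\quad b=\oo(q^{3/10}).
\]
As further blocks, take all nonempty sets $\ell^*$ and all singletons. This gives a space on $X$ with all degrees at most $q+a+b+2$. With the help of one singleton, the whole of $Y_P$ can be partitioned into at most $a+1$ blocks, and the whole of $V_L$ into at most $b+1$ blocks.

Let $x\in X$. There is a $P\in C$ with $x\in Y_P\cup V_{L_P}$: if $x\in Y_P$ then $P\in S'\cup S''$, and if $x\in V_L$ then we take $P=P_L$. Since $P\notin X$, equation \eqref{eqn_pencil} partitions the complement of $Y_P\cup V_{L_P}$ into at most $q+1$ blocks. The set $(Y_P\cup V_{L_P})\setminus\{x\}$ can be partitioned into at most $a+b+1$ blocks. Hence the space is $(q+a+b+2)$-exact, and $q+a+b+2\le n$ for large $q$.
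\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exact}, part II]
Fix $\eta>0$. By Corollary \ref{cor_primes}, for almost all $n$ there is a prime $q\le n-(1+\eta)n^{1/3}$ with $q=n-(1+\eta+o(1))n^{1/3}$. Proposition \ref{prop_exact} then shows that
\[
 m(n)\ge n^2-(3+4\eta)n^{4/3}
\]
outside a set of density zero. Let $E_j$ be the set where this inequality fails for $\eta=1/j$, so that $E_1\subset E_2\subset\cdots$. Choose $n_1<n_2<\cdots$ such that $|E_j\cap[1,x]|\le x/j$ for all $x\ge n_j$. The union of the sets $E_j\cap[n_j,n_{j+1})$ has density zero. Along its complement, $m(n)\ge n^2-(3+o(1))n^{4/3}$.
\end{proof}

\section{Application to critical hypergraphs}\label{sec_critical}
When the blocks of $\CC_x$ may overlap, most centers can remain in $X$. We can then afford almost $q^{3/2}$ pencils, with parts of about $q^{1/2}$ points. The additional difficulty is to prove that $X$ has no smaller cover than the intended ones.

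\begin{proposition}\label{prop_critical}
Let $0<\varepsilon<1/100$. If $q$ is a sufficiently large prime and $\tau\ge q+q^{1/4+\varepsilon}$, then $f(\tau)\ge q^2-q^{5/4+\varepsilon}$.
\end{proposition}

The proof is given after Lemma \ref{lem_full_pencil}.

\subsection{The construction}
Take $S$ from Lemma \ref{lem_tangents} with $|S|\ge q^{3/2-\varepsilon}$, and put $a=\lceil3q^{1/4+\varepsilon/2}\rceil$. Apply Lemma \ref{lem_greedy} with $R=\Pi$ and $y=\binom{a+1}{2}$. We obtain a set $S'$ with $|S'|\le|S|/2$, parts $Y_P$ for $P\in S'$, and an uncovered set $U\supset S$ with $|U|=\oo(q^{3/2+\varepsilon})$. Let $T=S\setminus S'$, and put $Y_P=\emptyset$ for $P\in T$.

Apply Lemma \ref{lem_pencil} to $T$ and $U$, with $u=|U|$. A good line $L$ through $Q_0$ contains $\oo(a^2)$ points of $U$, of which at least $q^{1/2-\varepsilon}/5$ are in $T$. We can therefore remove from $U\cap L$ at least one and at most $\oo(a)$ points, \emph{all belonging to $T$}, so that the remaining set $V_L$ has $\binom{b_L+1}{2}$ points for some integer $0\le b_L=\oo(a)$. For a bad line $L$ through $Q_0$, put $V_L=\emptyset$ and $b_L=0$. These choices ensure that
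\begin{enumerate}
\item[(P1)] if $P\in S'$ and $V_{L_P}\ne\emptyset$, then $P\in V_{L_P}$; and
\item[(P2)] if $V_L\ne\emptyset$, then $L$ contains a point of $T\setminus V_L$.
\end{enumerate}

Let $X$, $\ell^*$, and $W_P$ be as in Section \ref{sec_assembly}. By Lemma \ref{lem_pencil}(ii),
\begin{align}\label{eqn_missing}
 |\Pi\setminus X|=\oo(q^{1+2\varepsilon}+qa)=\oo(qa).
\end{align}
A point outside $X$ either belongs to $S$ or is a point of $U$ on a bad line through $Q_0$. Every line contains at most $q/4$ points of the first kind by Lemma \ref{lem_tangents}(iii), and $o(q)$ points of the second kind by Lemma \ref{lem_pencil}(i) and (iii). Since the parts have $o(q)$ points, it follows that
\begin{align}\label{eqn_rich}
 |\ell^*|\ge q/2\quad\text{for every line }\ell.
\end{align}

On every nonempty part, place the space of Example \ref{ex_complete}. Its stars have $\oo(a)$ points. For $P\in S$, with $L=L_P$, the set $W_P$ can be covered by
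\[
 c_P=a_P+b_L-e_P
\]
stars. Here $a_P=a$ if $P\in S'$ and $a_P=0$ otherwise, while $e_P=1$ if $P\in V_L$ and $e_P=0$ otherwise. Let $c=1+\max_Pc_P$, so that $c=\oo(a)$.

Finally, we define the \emph{large blocks}. For $P\in S$, cut $\ell_P^*$ into $c-c_P$ blocks, each with more than $c$ points; this is possible by \eqref{eqn_rich}. If $\ell$ is any other line that meets $S$, take $\ell^*$ as a single block. Lines that miss $S$ carry no large block. The stars and the large blocks form a space on $X$. For every $P\in S$, the lines through $P$ carry exactly $q+c-c_P$ large blocks, and their union is $X\setminus W_P$.

\subsection{Small covers}
A block may meet both $Y_P$ and $V_{L_P}$. Property (P1) guarantees that such blocks do not help.

\begin{lemma}\label{lem_local}
For $P\in S$, the set $W_P$ cannot be covered by fewer than $c_P$ blocks.
\end{lemma}
\begin{proof}
Let $L=L_P$. Suppose that a cover consists of $a_P-i$ stars of $Y_P$, of $b_L-i'$ stars of $V_L$, and of $j$ other blocks; an empty part has no stars. Each of the other blocks contains at most one point of $Y_P$ and at most one point of $V_L$. By Example \ref{ex_complete},
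\[
 j\ge\binom{i+1}{2}\quad\text{and}\quad j\ge\binom{i'+1}{2}-e_P.
\]
We have to show that $j\ge i+i'-e_P$. If one of the parts is empty, then $i=0$ or $i'=0$, and the claim follows from $\binom{r+1}{2}\ge r$. Otherwise $e_P=1$ by (P1). Since $\binom{r+1}{2}\ge2r-1$ for every integer $r$, adding the two inequalities gives $2j\ge2i+2i'-3$. As $j$ is an integer, $j\ge i+i'-1$.
\end{proof}

\begin{lemma}\label{lem_full_pencil}
Consider a cover of $X$ by fewer than $q+c$ blocks. Then there is a $P\in S$ such that the cover contains a large block of every line through $P$.
\end{lemma}
\begin{proof}
Let $\MM$ be the family of lines that contribute a large block to the cover, and let $p=|\MM|<q+c$. Let $z$ be the number of points of $\Pi$ on no line of $\MM$. Such a point lies outside $X$ or in a star of the cover, so $z=\oo(qa)$ by \eqref{eqn_missing}. If $\nu(Q)$ denotes the number of lines of $\MM$ through $Q$, then
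\begin{align*}
 \sum_{Q:\,\nu(Q)\ge1}(\nu(Q)-1)&=p(q+1)-(v-z)=\oo(qa),\\
 \sum_Q\nu(Q)(\nu(Q)-1)&=p(p-1).
\end{align*}
The first sum is nonnegative, so $p\ge q-\oo(a)$. Let $P$ be a point where $\nu$ takes its maximum $\kappa$. Comparing the two sums shows that $\kappa$ is at least a constant times $q/a$. In particular, $\kappa\ge2c$.

Let $h=q+1-\kappa$ be the number of lines through $P$ that are not in $\MM$. Each of them has at least $q-(p-\kappa)\ge\kappa-c$ points that lie on no line of $\MM$. Thus $h(\kappa-c)\le z$, and so $h=\oo(a^2)=o(q)$.

Suppose that $\ell\notin\MM$ passes through $P$. At least $\kappa$ blocks of the cover lie on other lines through $P$ and miss $\ell^*\setminus\{P\}$. There are fewer than $c+h=o(q)$ remaining blocks, and each contains at most one point of $\ell^*$. This contradicts \eqref{eqn_rich}. Hence all lines through $P$ belong to $\MM$. In particular they all meet $S$, so $P\in S$ by Lemma \ref{lem_tangents}(ii).
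\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_critical}]
We show that the space is $(q+c)$-critical. For any $P\in S$, the large blocks of the lines through $P$ and $c_P$ stars cover $X$, using $q+c$ blocks in total.

Suppose that fewer blocks suffice, and take $P$ from Lemma \ref{lem_full_pencil}. The cover contains the $q$ blocks $\ell^*$ with $P\in\ell\ne\ell_P$, and at most $c-1$ others. Each large block of $\ell_P$ has at least $c$ points different from $P$. These points lie in none of the $q$ blocks just mentioned, and any other block contains at most one of them. So all $c-c_P$ large blocks of $\ell_P$ belong to the cover. At most $c_P-1$ blocks are left to cover $W_P$, contrary to Lemma \ref{lem_local}.

Now let $x\in X$. If $x\in Y_P$, then $Y_P\setminus\{x\}$ is covered by $a-1$ stars, so $W_P\setminus\{x\}$ is covered by $c_P-1$ stars. If $x\in V_L$, choose $P\in(L\cap T)\setminus V_L$ by (P2). Then $W_P=V_L$ and $c_P=b_L$, so again $W_P\setminus\{x\}$ is covered by $c_P-1$ stars. In both cases, $q+c-1$ blocks cover $X\setminus\{x\}$. They miss $x$ by the previous paragraph.

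Hence $f(q+c)\ge|X|\ge q^2-\oo(qa)$. Since $a$ and $c$ are $\oo(q^{1/4+\varepsilon/2})$ and $f$ is nondecreasing, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_critical}]
Let $0<\varepsilon<1/100$ and $\gamma=1/4+\varepsilon$. By Corollary \ref{cor_primes}, for almost all $\tau$ there is a prime $q$ with $\tau-3\tau^\gamma\le q\le\tau-\tau^\gamma$. Proposition \ref{prop_critical} gives $f(\tau)\ge\tau^2-7\tau^{5/4+\varepsilon}$. As $\varepsilon$ can be taken arbitrarily small, this proves the theorem.
\end{proof}

\begin{remark}\label{rem_configurations}
Suppose that, for some $r\ge3$, there is a space with $r^2-r+2$ points in which all blocks have $r$ points and all degrees equal $r$. This is a symmetric configuration of deficiency one: each point is joined to all other points but one, and each block meets all other blocks but one. The space is $r$-separated, as we may take for $\CC_x$ the blocks through the point that is not joined to $x$. If $r$ blocks covered all points, with multiplicities $\nu$, then we would have $\sum(\nu-1)=r-2$ and $\sum\nu(\nu-1)\ge r(r-2)$. This is impossible, because the first equation forces $\nu\le r-1$. So the space is $\tau$-critical for $\tau=r+1$, and it has $\tau^2-3\tau+4$ points. A proof that $(\tau^2-f(\tau))/\tau\to\infty$ would thus exclude these configurations for all large $r$. We know of no such result.
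\end{remark}

\section{Conclusions}\label{sec_conclusions}
The second term of $m(n)$ is $-3n^{4/3}$ along a set of integers of density one, and no sequence of values of $n$ does asymptotically better. In the extremal construction, one third of this loss comes from deleting the centers of the pencils, and two thirds from the small systems placed on the tangents. If the gap between a prime $q$ and the next prime is $o(q^{1/3})$, as is widely conjectured, then Proposition \ref{prop_exact} extends the formula to all $n$.

All degrees in the space of Section \ref{sec_critical} are at most $q+3$. For every $\varepsilon>0$ and almost all $n$, it therefore gives a linear set pair system with $|A_i|,|B_i|\le n$ and at least $n^2-n^{5/4+\varepsilon}$ pairs. So the condition $|A_i\cap B_j|=1$, which does not affect the leading term, changes the order of the second one. The true order of $\tau^2-f(\tau)$ remains open: it is at least linear by Lemma \ref{lem_block} (see also \cite{S1997}), and at most $\tau^{5/4+\varepsilon}$ for almost all $\tau$.

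\end{document}
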